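\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On terminal threefolds with nef anticanonical class and $c_1\cdot c_2=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A terminal threefold with nef anticanonical class satisfies $c_1\cdot c_2\geqslant 0$. We study the case of equality for rationally connected threefolds. We show that exactly eight collections of local indices occur. Each is realized by a threefold with simply connected smooth locus, no crepant model of which has an irregular quasi-\'etale cover. Thus equality need not come from an irregular threefold, in contrast with the uniruled threefolds which are not rationally connected. We also characterize equality when the anticanonical class is semiample.
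\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Positivity of the anticanonical class of a projective variety constrains its second Chern class. For threefolds, the number $c_1\cdot c_2$ is of particular interest, because the Riemann--Roch formula ties it to the singularities. The basic inequality is the following (see \cite{KMM04}, and \cite[Corollary 1.5]{Ou} for arbitrary dimension).

\begin{thm}
\label{thm-ineq}
If $X$ is a complex projective threefold with terminal singularities and $-K_X$ is nef, then $c_1(X)\cdot c_2(X)\geqslant 0$.
\end{thm}

Iwai, Jiang and Liu \cite{IJL} took up the problem of describing the case of equality. Suppose that $K_X\not\equiv 0$. When $X$ is not rationally connected, their work and the structure theorem of Matsumura and Wang \cite{MW} give a full answer: equality holds exactly when $X$ has an irregular quasi-\'etale cover. Here a quasi-\'etale cover is a finite cover which is \'etale in codimension $1$, and a variety $Y$ is irregular if $h^1(Y,\cO_Y)>0$.

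The rationally connected case was left open. In that case $X$ must be singular, and the Riemann--Roch formula leaves finitely many possibilities for the collection $\cR_X$ of indices in the Reid basket of $X$ (see \cite{IJL}). One obtains examples by dividing an irregular threefold by a finite group and then passing to a crepant terminal model. We say that $X$ is \emph{of quotient type} if it is crepant birational to a projective threefold with canonical singularities which has an irregular quasi-\'etale cover. Two questions arise: which collections $\cR_X$ actually occur, and is every example of quotient type? We answer both.

Consider the following eight collections, where an exponent denotes a multiplicity:
\[
\begin{array}{llll}
\cR_2=(2^{16}), & \cR_3=(3^9), & \cR_4=(2^6,4^4), & \cR_5=(5^5),\\[2pt]
\cR_6=(2^5,3^4,6), & \cR_8=(2^3,4,8^2), & \cR_{10}=(2^3,5^2,10), & \cR_{12}=(2^2,3^2,4,12).
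\end{array}
\]
We write $I=\{2,3,4,5,6,8,10,12\}$ for the set of subscripts.

\begin{thm}
\label{thm-examples}
For every $m\in I$, there is a rationally connected projective threefold $X$ with terminal singularities such that
\begin{enumerate}
\item $-K_X$ is semiample and $c_1(X)\cdot c_2(X)=0$;
\item $\cR_X=\cR_m$;
\item the smooth locus $X_{\reg}$ is simply connected;
\item $X$ is not of quotient type.
\end{enumerate}
\end{thm}

These examples exhaust the numerical possibilities.

\begin{thm}
\label{thm-indices}
For a collection $\cR$ of integers, the following are equivalent:
\begin{enumerate}
\item $\cR=\cR_X$ for some rationally connected terminal projective threefold $X$ with $-K_X$ nef and $c_1(X)\cdot c_2(X)=0$;
\item $\cR=\cR_m$ for some $m\in I$.
\end{enumerate}
\end{thm}

The new part of Theorem \ref{thm-indices} is the existence statement. The implication from (1) to (2) follows the numerical method of \cite{IJL}, and we include a proof by hand.

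Our last theorem locates the new examples among threefolds with semiample anticanonical class. It is parallel to Oguiso's description of fibrations on Calabi--Yau threefolds given by a divisor orthogonal to $c_2$ (see \cite{Og93}).

\begin{thm}
\label{thm-semiample}
Let $X$ be a terminal projective threefold such that $-K_X$ is semiample and $K_X\not\equiv 0$. Let $f\colon X\to B$ be the fibration defined by $-K_X$. Then $c_1(X)\cdot c_2(X)=0$ if and only if one of the following holds:
\begin{enumerate}
\item $B$ is a surface, and outside a finite subset of $B$ every fiber is supported on a smooth elliptic curve;
\item $B$ is a curve, and the general fiber is an abelian or a bielliptic surface.
\end{enumerate}
In case (1), $X$ is of quotient type.
\end{thm}

Theorem \ref{thm-indices} only needs $-K_X$ to be nef. We do not obtain a geometric description like Theorem \ref{thm-semiample} when $-K_X$ is nef but not semiample.

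Let us outline the construction. We start from a fibration $Z\to\PP^1$ in abelian surfaces with nef canonical class. It is either one of Schoen's fiber products \cite{Sch88} or a family of Jacobians of curves of genus $2$. A cyclic group of order $m$ acts on $Z$ and preserves two fibers. On one of them it has isolated fixed points, which produce the terminal singularities. The other is fixed pointwise by a non-trivial subgroup, and the resulting ramification makes the canonical class of the quotient negative. The remaining singular fibers have enough vanishing cycles to kill the fundamental group and to rule out irregular covers. Orbifolds with a torus quotient as an anticanonical divisor also appear in the work of Haskins, Hein and Nordstr\"om \cite{HHN15} on asymptotically cylindrical Calabi--Yau manifolds.

Section \ref{sec-pre} collects the results that we quote. In Section \ref{sec-num} we derive the restrictions on $\cR_X$. The examples are constructed in Section \ref{sec-constr}, and Theorems \ref{thm-examples} and \ref{thm-indices} are proved in Section \ref{sec-top}. Section \ref{sec-class} contains the proof of Theorem \ref{thm-semiample}.

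\section{Preliminaries}
\label{sec-pre}

All varieties are defined over $\mathbb{C}$. Two birational varieties $X$ and $Y$ are crepant birational if $p^*K_X=q^*K_Y$ on a common resolution with projections $p$ and $q$. The topological Euler characteristic is denoted by $\chi_{\mathrm{top}}$.

\subsection{Riemann--Roch formulas}
Let $X$ be a terminal projective threefold. Its singularities are isolated. Let $\rho\colon\tilde X\to X$ be a resolution which is an isomorphism over $X_{\reg}$. For a $\QQ$-Cartier divisor $D$, one sets $D\cdot c_2(X)=\rho^*D\cdot c_2(\tilde X)$. If $S\subset X_{\reg}$ is a smooth projective surface, the normal bundle sequence gives
\begin{equation}
\label{eq-surface}
S\cdot c_2(X)=\chi_{\mathrm{top}}(S)-K_S\cdot S|_S.
\end{equation}

The Reid basket of $X$ is a finite collection of pairs of coprime integers $(b_i,r_i)$ with $0<b_i\leqslant r_i/2$, and $\cR_X$ is the collection of the $r_i$. A cyclic quotient singularity of type $\frac1r(1,-1,w)$ with $\gcd(w,r)=1$ is terminal and contributes a single index $r$. Gorenstein points contribute nothing. We have (see \cite[Section 10]{Reid87})
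\begin{align}
c_1(X)\cdot c_2(X)&=24\chi(\cO_X)-\sum_i\Big(r_i-\frac1{r_i}\Big),\label{eq-RR1}\\
\chi(\cO_X(-K_X))&=-\frac12K_X^3+3\chi(\cO_X)-\sum_i\frac{b_i(r_i-b_i)}{2r_i}.\label{eq-RR2}
\end{align}

\subsection{Tangent sheaves and foliations}
We use two results of Ou, namely \cite[Theorems 1.4 and 1.10]{Ou}. The second refines a theorem of Chen and Zhang.

\begin{thm}
\label{thm-Ou}
Let $X$ be a $\QQ$-factorial log canonical projective variety.
\begin{enumerate}
\item If $-K_X$ is nef, then every torsion-free quotient of $T_X$ has non-negative degree on every movable curve class.
\item Let $(X,D)$ be a log canonical pair with $-(K_X+D)$ nef. Let $\cF$ be the foliation induced by a dominant rational map $X\dashrightarrow Y$, where $0<\dim Y<\dim X$. If $D_{ver}$ is the part of $D$ which does not dominate $Y$, then $K_{\cF}-K_X-D_{ver}$ is pseudoeffective.
\end{enumerate}
\end{thm}

We also use that a foliation of rank one which has positive degree on a movable curve class is induced by a rational map. This is a special case of \cite[Theorem 1.1]{CP19}, applied on a resolution.

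\section{Numerical restrictions}
\label{sec-num}

The following proposition is due to Iwai, Jiang and Liu \cite{IJL}. We recall how it follows from Theorem \ref{thm-Ou} and Miyaoka's estimate for the Harder--Narasimhan filtration \cite{Miy87}.

\begin{prop}
\label{prop-big}
If $X$ is a terminal projective threefold and $-K_X$ is nef and big, then $c_1(X)\cdot c_2(X)>0$.
\end{prop}

\begin{proof}
Put $L=-K_X$. It is semiample, so intersection numbers with $L$ can be computed on a general member of $|kL|$, which lies in $X_{\reg}$. In particular we may pass to a small $\QQ$-factorialization.

Let $G_1,\dots,G_s$ be the graded pieces of the Harder--Narasimhan filtration of $T_X$ for the movable class $L^2$. Let $n_i$ be the rank of $G_i$ and write its slope as $a_iL^3$. Then $\sum n_ia_i=1$, and $a_1>\dots>a_s\geqslant0$ by Theorem \ref{thm-Ou}(1). Bogomolov's inequality for nef polarizations (see \cite{Lan04}) and the Hodge index theorem give
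\[
2L\cdot c_2(X)\geqslant L^3-\sum_i\frac{c_1(G_i)^2\cdot L}{n_i}\geqslant\Big(1-\sum_in_ia_i^2\Big)L^3\geqslant(1-a_1)L^3.
\]
Suppose that $L\cdot c_2(X)\leqslant 0$. Then $a_1=n_1=1$. Hence $\cF=G_1$ is a foliation induced by a rational map $X\dashrightarrow Y$ to a surface, and $(K_{\cF}-K_X)\cdot L^2=0$.

Let $V$ be the strict transform of a general very ample divisor on $Y$. Since $V$ moves and $L$ is nef and big, $V\cdot L^2>0$. Write $L\sim_{\QQ}A+E$ with $A$ ample and $E$ effective, and put $D=\delta E+\varepsilon V$ with $0<\varepsilon\ll\delta\ll1$. Then $(X,D)$ is klt and $-(K_X+D)$ is ample. Theorem \ref{thm-Ou}(2) yields
\[
(K_{\cF}-K_X)\cdot L^2\geqslant\varepsilon V\cdot L^2>0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem-24}
Let $(r_i)$ be a collection of integers $r_i\geqslant2$ with $\sum(r_i-1/r_i)=24$. Then it is one of the $\cR_m$ with $m\in I$, or one of
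\[
(2^{11},4^2),\qquad(3^4,4^2,6),\qquad(2,4^6).
\]
\end{lemma}

\begin{proof}
The sum $\sum1/r_i$ is an integer. Let $p$ be a prime dividing some $r_i$, and let $q$ be the highest power of $p$ which does so. Write the indices divisible by $q$ as $qs_1,\dots,qs_l$. Then
\[
\sum_js_j^{-1}\equiv0\pmod p,\qquad\Big(q-\frac1q\Big)\sum_js_j\leqslant24,
\]
and the inequality is strict if some $s_j>1$. In particular $l\geqslant2$, so $q\leqslant11$.

For $q=9$ or $11$, the inequality only allows $(s_j)=(1,1)$. For $q=7$ it allows $(1,1)$, $(1,1,1)$ and $(1,2)$. None of these satisfies the congruence. For $q=5$, the solutions are $(1,1,1,1,1)$ and $(1,1,2)$. For $q=8$, the only solution is $(1,1)$. Thus the indices divisible by $5$ or by $8$, if there are any, are $(5^5)$, $(5^2,10)$ or $(8^2)$. No two of these can occur together, as the sum would exceed $24$.

The other indices lie in $\{2,3,4,6,12\}$. If $x_r$ is the multiplicity of $r$, then
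\[
18x_2+32x_3+45x_4+70x_6+143x_{12}=N,
\]
where $N=0$, $54$ and $99$ in the three cases above, and $N=288$ otherwise. The first three values give $\cR_5$, $\cR_{10}$ and $\cR_8$.

Let $N=288$. Then $x_{12}\leqslant1$ and $x_4\equiv x_{12}\pmod2$. For each value of $(x_4,x_{12})$, we solve for $x_3$ modulo $9$ in terms of $x_6$, and we find the following solutions.
\[
\begin{array}{c|c|l}
(x_4,x_{12})&9x_2+16x_3+35x_6&(x_2,x_3,x_6)\\ \hline
(0,0)&144&(16,0,0),\ (0,9,0),\ (5,4,1)\\
(2,0)&99&(11,0,0),\ (0,4,1)\\
(4,0)&54&(6,0,0)\\
(6,0)&9&(1,0,0)\\
(1,1)&50&(2,2,0)\\
(3,1)&5&\text{none}
\end{array}
\]
These are the remaining eight collections of the statement.
\end{proof}

\begin{prop}
\label{prop-necessary}
Let $X$ be a rationally connected terminal projective threefold with $-K_X$ nef and $c_1(X)\cdot c_2(X)=0$. Then $\cR_X=\cR_m$ for some $m\in I$.
\end{prop}

\begin{proof}
We have $\chi(\cO_X)=1$, so Lemma \ref{lem-24} applies by \eqref{eq-RR1}. Proposition \ref{prop-big} shows that $K_X^3=0$. Hence $\sum b_i(r_i-b_i)/2r_i$ is an integer by \eqref{eq-RR2}. In the three extra collections of Lemma \ref{lem-24}, every $b_i$ equals $1$, and this sum is $7/2$, $5/2$ and $5/2$ respectively. They therefore do not occur.
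\end{proof}

\section{Cyclic quotients of abelian fibrations}
\label{sec-constr}

Let $u$ be a coordinate on $\PP^1$ and let $v=1/u$. The points $u=0$ and $v=0$ are denoted by $0$ and $\infty$. To each $m\in I$ we attach two integers $\lambda$ and $e$:
\[
\begin{array}{c|cccccccc}
m&2&3&4&5&6&8&10&12\\ \hline
\lambda&2&2&2&4&2&4&4&2\\
e&2&3&2&5&6&8&10&6
\end{array}
\]
In every case $e+1-\lambda>0$.

\begin{prop}
\label{prop-Z}
For every $m\in I$, there are a projective threefold $Z$, a fibration $h\colon Z\to\PP^1$ in abelian surfaces, and an action of a cyclic group $G=\langle g\rangle$ of order $m$ on $Z$ with the following properties. The automorphism $g$ covers $u\mapsto\zeta u$, where $\zeta$ is a primitive $m$-th root of unity, and:
\begin{enumerate}
\item $Z$ has at most ordinary double points, $h$ is smooth over $0$ and $\infty$, and $h$ has a $G$-invariant section contained in $Z_{\reg}$;
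\item $\omega_Z\cong h^*\cO_{\PP^1}(\lambda-2)$;
\item the eigenvalues of $g^*$ on $H^0(Z_0,\Omega^1_{Z_0})$ are $\zeta^{-1}$ and $\zeta^w$, with $\gcd(w,m)=1$;
\item the subgroup $G_0$ which acts trivially on $Z_\infty$ has order $e$, and if $G_0\neq G$, then $G/G_0$ has order $2$ and its fixed locus on $Z_\infty$ is a smooth curve;
\item for a general fiber $F$, the local monodromies $T$ on $H_1(F,\ZZ)$ around the singular fibers satisfy $(T-1)^2=0$, and the images of the maps $T-1$, taken over all choices of paths, generate $H_1(F,\ZZ)$.
\end{enumerate}
\end{prop}

We shall use a classical fact. For $k\geqslant1$, the polynomial $x^{2k+1}+x$ has $2k$ non-degenerate critical points, with distinct non-zero critical values. The family
\begin{equation}
\label{eq-A}
y^2=x^{2k+1}+x+t
\end{equation}
is thus a Morsification of the singularity $A_{2k}$. Complete each curve by its single point at infinity. Every singular member is then an integral curve with one node, and the vanishing cycles generate the first integral homology group of a smooth member. By the Picard--Lefschetz formula and the unimodularity of the intersection form, the image of $T-1$ is generated by the corresponding vanishing cycle. These statements persist after a base change $t=s^j$, because it is \'etale over the critical values.

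\begin{proof}[Proof of Proposition \ref{prop-Z}]
\emph{Case of $m\in\{5,8,10\}$.} We define a family $\mathcal C\to\PP^1$ of curves of genus $2$ by two charts, glued by $x'=v^2x$ and $y'=v^5y$:
\[
\begin{array}{lll}
y^2=x^5+u^8x+1,&\quad y'^2=x'^5+x'+v^{10}&\quad\text{if }m=5,10,\\[2pt]
y^2=x^5+x+u^{10},&\quad y'^2=x'^5+v^8x'+1&\quad\text{if }m=8.
\end{array}
\]
In each case one chart is a base change of \eqref{eq-A}, and the fibers over $0$ and $\infty$ are smooth. So $\mathcal C$ is a smooth surface whose singular fibers are integral with one node. The formula
\[
g(u,x,y)=(\zeta u,\zeta^2x,\zeta^5y)
\]
defines an automorphism of order $m$. In the second chart it reads $(v,x',y')\mapsto(\zeta^{-1}v,x',y')$.

Let $Z$ be the relative compactified Jacobian of degree $0$. It is projective and flat over $\PP^1$, and the relative Jacobian is dense in each fiber (see \cite{AK80}). Along the non-invertible sheaves, $Z$ is formally the product of a smooth curve with the germ of $\mathcal C$ at the node (see \cite{CKV15}). Hence $Z$ is smooth. The group $G$ acts on $Z$, preserves the zero section, and acts trivially on $Z_\infty$. This proves (1) and (4), while (5) follows from the discussion of \eqref{eq-A}.

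The relative Jacobian has complement of codimension $2$ in $Z$. So $\omega_{Z/\PP^1}$ is the pull-back of the determinant of the Hodge bundle. The relations
\[
\frac{dx'}{y'}=u^3\,\frac{dx}{y},\qquad\frac{x'dx'}{y'}=u\,\frac{x\,dx}{y}
\]
show that this determinant has degree $4$, which is (2). Finally, $g^*$ multiplies $x\,dx/y$ by $\zeta^{-1}$ and $dx/y$ by $\zeta^{-3}$. This is (3), with $w=-3$.

\emph{Case of $m\in\{2,3,4,6,12\}$.} Let $\pi\colon S\to\PP^1$ be the rational elliptic surface with charts
\[
y^2=x^3+u^4x+1,\qquad y'^2=x'^3+x'+v^6,
\]
glued by $x'=v^2x$ and $y'=v^3y$. It has twelve nodal fibers, over the roots of $4u^{12}+27$. Let $\xi$ be a primitive twelfth root of unity, and put
\[
\tau(u)=\xi u,\qquad\gamma(u,x,y)=(\xi^2u,\xi^4x,\xi^6y).
\]
Then $\gamma$ is an automorphism of $S$ of order $6$ which covers $\tau^2$. It acts trivially on $S_\infty$ and multiplies $dx/y$ by $\xi^{-2}$. Define
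\[
Z=\{(p,q)\in S\times S\mid\pi(q)=\tau(\pi(p))\},\qquad h(p,q)=\pi(p),\qquad\sigma(p,q)=(q,\gamma(p)).
\]
Then $\sigma$ is an automorphism of $Z$ covering $\tau$, and $\sigma^2=\gamma\times\gamma$. So $\sigma$ has order $12$. We take $g=\sigma^{12/m}$ and $\zeta=\xi^{12/m}$.

The threefold $Z$ is a fiber product of two rational elliptic surfaces with nodal fibers. Its only singularities are ordinary double points, at the pairs of nodes, and $\omega_Z$ is trivial by adjunction (see \cite{Sch88}). The zero section avoids the nodes and is $\sigma$-invariant. This proves (1) and (2).

On $H^0(Z_0,\Omega^1_{Z_0})$, the map $\sigma^*$ exchanges the two factors and has square $\xi^{-2}$. Its eigenvalues are therefore $\xi^{-1}$ and $-\xi^{-1}=\xi^5$, which gives (3) with $w=5$. On $Z_\infty=S_\infty\times S_\infty$, the map $\sigma$ is the exchange of the factors. Hence $G_0=G\cap\langle\sigma^2\rangle$ has order $\gcd(m,6)=e$, and (4) follows.

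For (5), each local monodromy is a direct sum of two Picard--Lefschetz transformations. So the image of $T-1$ contains the vanishing cycle of each factor, and we conclude by \eqref{eq-A}.
\end{proof}

We now pass to the quotient.

\begin{prop}
\label{prop-X}
For $m\in I$, let $Z$ and $G$ be as in Proposition \ref{prop-Z}. There is a crepant projective birational morphism $X\to Z/G$ with $X$ terminal, which is an isomorphism except possibly over $\infty$, such that the following holds. Let $f\colon X\to\PP^1/G$ be the induced fibration and let $F$ be a general fiber. Then $X$ is smooth along the fiber over $\infty$, and
\[
-K_X\sim_{\QQ}\frac{e+1-\lambda}{m}\,F,\qquad c_1(X)\cdot c_2(X)=0,\qquad\cR_X=\cR_m.
\]
\end{prop}

\begin{proof}
The action of $G$ is free outside $Z_0\cup Z_\infty$. There the quotient has at most ordinary double points, which are terminal and Gorenstein.

Near $Z_\infty$, the group $G_0$ acts by pseudo-reflections, so $Z/G_0$ is smooth there. If $G_0=G$, we put $X=Z/G$. Otherwise $G/G_0$ is generated by an involution which changes the sign of $v^e$ and whose fixed locus over $\infty$ is a smooth curve. Then $Z/G$ has transversal $A_1$ singularities along that curve. We let $X$ be the blow-up of the curve, which is crepant and smooth over $\infty$.

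The quotient map $\varphi\colon Z\to Z/G$ is ramified in codimension $1$ only along $Z_\infty$, with index $e$. Therefore
\[
\varphi^*K_{Z/G}=K_Z-(e-1)Z_\infty\sim(\lambda-1-e)Z_\infty.
\]
Since $\varphi^*F\sim mZ_\infty$, we get the formula for $K_X$. The fiber $F$ is an abelian surface in $X_{\reg}$, so $F\cdot c_2(X)=0$ by \eqref{eq-surface}.

It remains to examine the fiber over $0$. For a divisor $d>1$ of $m$, let $G_d\subset G$ be the subgroup of order $d$. By Proposition \ref{prop-Z}(3), a point of $Z_0$ with stabilizer $G_d$ gives a singularity of type $\frac1d(1,-1,w)$. Thus $X$ is terminal. A generator of $G_d$ fixes the origin of $Z_0$, and its eigenvalues on $H_1(Z_0,\ZZ)$ are primitive $d$-th roots of unity. Let $\Phi_d$ be the cyclotomic polynomial. The number of points fixed by $G_d$ is then $N_d=\Phi_d(1)^{4/\deg\Phi_d}$, that is,
\[
N_2=16,\quad N_3=9,\quad N_4=4,\quad N_5=5,\quad N_8=2,\quad N_6=N_{10}=N_{12}=1.
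\]
The number $x_d$ of orbits with stabilizer $G_d$ is determined by the equations
\[
N_d=\sum_{d\mid d'\mid m}\frac{m}{d'}\,x_{d'}.
\]
For $m=2,3,5$ we get $x_m=16,9,5$. In the other cases the solutions are
\[
\begin{array}{ll}
m=4:& (x_4,x_2)=(4,6),\\
m=6:& (x_6,x_3,x_2)=(1,4,5),\\
m=8:& (x_8,x_4,x_2)=(2,1,3),\\
m=10:& (x_{10},x_5,x_2)=(1,2,3),\\
m=12:& (x_{12},x_6,x_4,x_3,x_2)=(1,0,1,2,2).
\end{array}
\]
Hence $\cR_X=\cR_m$.
\end{proof}

\section{Fundamental groups and rational connectedness}
\label{sec-top}

In this section, $f\colon X\to B=\PP^1/G$ is the fibration of Proposition \ref{prop-X}. Let $U\subset B$ be the complement of $0$, $\infty$ and the images of the singular fibers of $h$. Then $f^{-1}(U)\to U$ is an abelian scheme. Its monodromy group $\Gamma\subset\mathrm{GL}(H_1(F,\ZZ))$ contains all the transformations $T$ of Proposition \ref{prop-Z}(5).

\begin{lemma}
\label{lem-pi1}
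The smooth locus $X_{\reg}$ is simply connected.
\end{lemma}

\begin{proof}
The zero section gives a splitting
\[
\pi_1(f^{-1}(U))=H_1(F,\ZZ)\rtimes\pi_1(U).
\]
This group surjects onto $\pi_1(X_{\reg})$, as $f^{-1}(U)$ is Zariski open in $X_{\reg}$.

The section extends to a morphism $B\setminus\{0\}\to X$. Its image lies in $X_{\reg}$, because it avoids the ordinary double points and $X$ is smooth over $\infty$. Since $B\setminus\{0\}$ is an affine line, the factor $\pi_1(U)$ has trivial image in $\pi_1(X_{\reg})$. So $\pi_1(X_{\reg})$ is a quotient of the group of $\Gamma$-coinvariants of $H_1(F,\ZZ)$. That group is zero by Proposition \ref{prop-Z}(5).
\end{proof}

\begin{lemma}
\label{lem-RC}
The threefold $X$ is rationally connected.
\end{lemma}

\begin{proof}
Let $\tilde X$ be a resolution of $X$. It is simply connected by Lemma \ref{lem-pi1}. It is uniruled by the Miyaoka--Mori criterion, as $-K_X$ is nef and not numerically trivial. So $h^{1,0}(\tilde X)=h^{3,0}(\tilde X)=0$. Formula \eqref{eq-RR1} and Proposition \ref{prop-X} give $\chi(\cO_X)=1$. Since terminal singularities are rational, $h^{2,0}(\tilde X)=0$ as well.

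Let $R$ be a smooth projective model of the base of the maximal rationally connected fibration of $\tilde X$. It is simply connected, it has dimension at most $2$, and it is not uniruled by \cite{GHS03}. Thus $R$ is not a curve.

Suppose that $R$ is a surface. A rational curve through a general point of $\tilde X$ is not contained in a fiber of $f$, so it meets $F$. Hence the abelian surface $F$ dominates $R$, and $R$ has Kodaira dimension $0$. Being simply connected, $R$ is birational to a K3 surface. This contradicts $h^{2,0}(\tilde X)=0$. Therefore $R$ is a point.
\end{proof}

\begin{lemma}
\label{lem-not-quotient}
The threefold $X$ is not of quotient type.
\end{lemma}

\begin{proof}
Let $Y$ be a canonical threefold which is crepant birational to $X$, and let $Y'\to Y$ be a quasi-\'etale cover. Then $-K_Y$ is semiample and defines a fibration $Y\to B$ birational to $f$. Its general fiber has canonical singularities and numerically trivial canonical class, and is birational to an abelian surface. The minimal resolution of this fiber is then abelian, so the fiber is itself abelian.

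After shrinking $U$, we may thus identify $Y$ with $X$ over $U$. The cover is \'etale over this smooth open set, by purity of the branch locus. Let $Y'\to C\to B$ be the Stein factorization. A general fiber $F'$ of $Y'\to C$ is an abelian surface, \'etale over a fiber $F$ of $f$. The threefold $Y'$ has canonical singularities, and $-K_{Y'}$ is nef and not numerically trivial. So $Y'$ is uniruled, and since $F'$ contains no rational curve, $C\cong\PP^1$.

Assume that $Y'$ is irregular. Then a resolution of $Y'$ carries a non-zero holomorphic $1$-form. This form does not come from $C$, so its restriction to $F'$ is non-zero. We obtain a non-zero class
\[
\theta\in H^1(F',\mathbb C)=H^1(F,\mathbb C)
\]
which is fixed by a subgroup of finite index in $\Gamma$. For each $T$ as in Proposition \ref{prop-Z}(5), some power $T^k=1+k(T-1)$ with $k>0$ fixes $\theta$. Hence $\theta$ vanishes on the image of $T-1$. These images generate $H_1(F,\ZZ)$, so $\theta=0$, which is a contradiction.
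\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples}]
Take $X$ as in Proposition \ref{prop-X}. Since $e+1-\lambda>0$, that proposition gives (1) and (2). Rational connectedness is Lemma \ref{lem-RC}, and properties (3) and (4) are Lemmas \ref{lem-pi1} and \ref{lem-not-quotient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-indices}]
Proposition \ref{prop-necessary} shows that (1) implies (2), and Theorem \ref{thm-examples} gives the converse.
\end{proof}

\section{Proof of the theorem in the semiample case}
\label{sec-class}

\begin{proof}[Proof of Theorem \ref{thm-semiample}]
Write $-K_X\sim_{\QQ}f^*A$ with $A$ ample. If $\dim B=3$, then $c_1(X)\cdot c_2(X)>0$ by Proposition \ref{prop-big}.

Suppose that $\dim B=1$. A general fiber $F$ is a smooth surface with $K_F\equiv0$, and \eqref{eq-surface} gives
\[
c_1(X)\cdot c_2(X)=\deg A\cdot\chi_{\mathrm{top}}(F).
\]
This vanishes exactly when $F$ is abelian or bielliptic.

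Suppose that $\dim B=2$. Let $C\in|kA|$ be general, with $k$ large and divisible, and put $S=f^{-1}(C)$. Then $S$ is a smooth surface in $X_{\reg}$. Both $K_S$ and $S|_S$ are pulled back from $C$ as $\QQ$-divisor classes. Hence $S\to C$ is a relatively minimal elliptic fibration, and
\[
k\,c_1(X)\cdot c_2(X)=\chi_{\mathrm{top}}(S).
\]
By Kodaira's classification of singular fibers, this vanishes exactly when every fiber of $S\to C$ is a multiple of a smooth curve. As $C$ meets each component of the discriminant transversally at general points, this is condition (1).

It remains to show that (1) implies that $X$ is of quotient type. The $j$-invariant is a regular function on the complement of a finite subset of $B$, so it is constant. Let $E$ be the general fiber and let $H$ be an ample line bundle on $X$. Two line bundles of the same positive degree on $E$ differ by a translation. So the smooth polarized fibers are all isomorphic to $(E,H|_E)$, whose automorphism group is finite.

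Over a dense open subset of $B$, the scheme of isomorphisms from $(E,H|_E)$ to the fibers is therefore finite and \'etale. Let $B'$ be the normalization of $B$ in one of its components. Then $B'\to B$ is Galois, its group $G$ acts faithfully on $E$, and $X$ is birational over $B$ to
\[
Y=(B'\times E)/G.
\]

Around a multiple of a smooth fiber, the monodromy on $H_1(E,\ZZ)$ is trivial. So the inertia group of each curve in $B'$ acts on $E$ by translations, and hence freely. It follows that $B'\times E\to Y$ is \'etale over the complement $B^\circ$ of a finite subset of $B$. This is an irregular quasi-\'etale cover of $Y$.

Over each point of codimension $1$ of $B$, both $X$ and $Y$ are relatively minimal regular models of the same curve of genus $1$. Such a model is unique. After removing finitely many more points from $B^\circ$, we may thus assume that $X$ and $Y$ are isomorphic over $B^\circ$. As the fibers of $Y\to B$ are curves, $-K_Y$ is then $\QQ$-linearly equivalent to the pull-back of $A$.

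On a common resolution, the divisor $p^*K_X-q^*K_Y$ is $\QQ$-linearly trivial and is supported over $B\setminus B^\circ$. A multiple of it is the divisor of a rational function which is invertible over $B^\circ$. This function descends to a unit on $B^\circ$, so it is constant. Therefore $p^*K_X=q^*K_Y$. Thus $Y$ has canonical singularities and is crepant birational to $X$.
\end{proof}

\end{document}
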